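\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,array}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[theorem]
\newcommand{\hen}{H\'{e}non}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sy}{{\mathbb S}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\kt}{k_{\mathrm{tgc}}}
\newcommand{\pf}[1]{\medskip\noindent\underline{#1}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{The Biham--Wenzel method converges on the entire\\ horseshoe locus of the \hen\ map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The method of Biham and Wenzel computes an orbit of the \hen\ map from its
symbol sequence by relaxing a system of differential equations. Sterling and
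Meiss proved that it converges close to the anti-integrable limit. We show
that, started from the anti-integrable state, it converges for every symbol
sequence and every nonzero Jacobian all the way to the first tangency, the
tangency itself included. This range is optimal: the method finds all $2^n$
points of period $n$, for every $n$, exactly when they exist. Before the
tangency the convergence is exponential, with constants that do not depend on
the sequence or its period.\\
\textbf{AMS classification scheme numbers}: 37C25, 37D05, 37E30, 65P20
\end{abstract}

\section{Introduction}

As $k\to\infty$, the bounded orbits of the \hen\ map
\begin{equation}\label{henon}
   X_{j+1}=X_j^2-k-bX_{j-1}\,,\qquad b\neq0\,,
\end{equation}
degenerate after rescaling into arbitrary sequences of signs. This is an
example of an anti-integrable (AI) limit \cite{AA,MM}. Following a sequence
back to finite $k$ attaches a symbolic code to a true orbit, and one would
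like to compute the orbit directly from its code.

Biham and Wenzel \cite{BW1,BW2} proposed to do so by integrating a
``pseudo-gradient'' flow whose signs are read from the code. Their method has
been used for large enumerations of periodic orbits \cite{DMS,GT}, although it
is known to fail at some parameter values \cite{GKM}. Sterling and Meiss
\cite{SM} supplied a rigorous basis for it. They proved that the desired orbit
is a sink of the flow in the region $k>\frac14(5+2\sqrt5)(1+|b|)^2$ of Devaney
and Nitecki \cite{DN}, and that the AI state lies in its basin when
$k>3.239\,(1+|b|)^2$.

Much more has since been learned about the horseshoe. Contraction arguments on
spaces of orbits were developed for complex maps \cite{Mum,IS}, and the
explicit bound for a horseshoe has been lowered to $k>2(1+|b|)^2$ (see
\cite{IS}). Sterling, Dullin and Meiss \cite{SDM} identified numerically the
tangency that destroys the horseshoe. That a single curve of tangencies
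$k=\kt(b)$ bounds the horseshoe locus was proved by Bedford and Smillie
\cite{BS2} for small $|b|$, and by Arai and Ishii \cite{AI} for all $b$. These
results show that the orbits exist, but they do not show that the
pseudo-gradient flow finds them. As far as we know, the ranges in \cite{SM} are
still the best for which this has been proved for every code. For $b=1$,
convergence from the AI state is thus guaranteed only for $k>12.95$, while the
horseshoe survives down to $k\approx5.699$.

In this paper we close the gap: for every $b\ne0$ the method converges from the
AI state, for all codes, whenever $k\ge\kt(b)$. Below this value some periodic
orbits are missing, so the range cannot be enlarged. The estimates of \cite{SM}
rest on diagonal dominance, which is lost before the tangency is reached.
We use instead a quadratic identity built from the tangency orbit. It yields a
convex trapping region for the flow, and we show that nothing in this region
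can keep oscillating. All our estimates are made by hand. The computer-assisted
theorem of \cite{AI} serves only to identify our threshold with $\kt$ and to
show that it is optimal.

\section{Continuation to the First Tangency}

The scaling used in \cite{SM} is $z=\epsilon X$ with $\epsilon=1/\sqrt k$, and
at $\epsilon=0$ the orbits are the elements $\bs$ of $\Sy=\{-1,1\}^{\Z}$. Away
from the limit it is more convenient to put $\gamma=\epsilon(1+|b|)$ and
\[
  x=\frac z\gamma\,,\quad A=\frac{k}{(1+|b|)^2}=\frac1{\gamma^2}\,,\quad
  p=\frac1{1+|b|}\,,\quad r=1-p\,,\quad \sigma=\mathrm{sgn}\,b\,,\quad q=\sigma r\,.
\]
Thus $0<p,r<1$ and $pr\le\frac14$. The orbits of (\ref{henon}) are the
solutions of
\begin{equation}\label{orbit}
   F_j(\bx)\equiv A+px_{j+1}+qx_{j-1}-x_j^2=0\,,\qquad j\in\Z\,.
\end{equation}
We let $M$ be the positive root of $M^2=A+M$. Every bounded orbit satisfies
$\|\bx\|_\infty\le M$.

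Two published results will be needed. Arai and Ishii \cite[Main Theorem]{AI}
proved that there is a function $\kt(b)$ with the following properties. The
nonwandering set of (\ref{henon}) is hyperbolic and conjugate to the 2-shift if
and only if $k>\kt(b)$, and the topological entropy is $\log2$ if and only if
$k\ge\kt(b)$. Secondly, the entropy is $\log 2$ if and only if the $n^{th}$
iterate has $2^n$ real fixed points for every $n$, and in that case the periodic
points are dense in the set of points with bounded orbits
\cite{BLS}, \cite[Theorem 1 and \S1]{BS1}.

Our first theorem replaces the square root operator of \cite{SM} by one that is
a contraction on all of $l^\infty$. Its parameter range is that of \cite{AI};
what we need later is the form of the operator.

\begin{theorem}\label{exist}
For each $b\ne0$ there are a number $A_*$, a bounded orbit $(\xi_i)$ of
(\ref{orbit}) at $A=A_*$, and weights $w_i>0$, $i\neq0$, with
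$\rho=\sum w_i\le0.471$, such that the following holds. For $A\ge A_*$ put
$\mu=(1-\rho)(A-A_*)$ and
\begin{equation}\label{Rdef}
   R_j(\bx)=\Big(\mu+\sum_{i\ne0}w_i(x_{j+i}-\xi_i)^2\Big)^{1/2},\qquad
   T_j(\bx)=\xi_0+s_jR_j(\bx)\,.
\end{equation}
For each $\bs\in\Sy$ the operator $\bT$ is a contraction of $l^\infty$. Its
fixed point $\bar\bx(\bs)$ is the orbit that continues from the AI state $\bs$,
and every bounded orbit is of this form. Different codes give different orbits
if $A>A_*$, or if the codes are periodic. Moreover $(1+|b|)^2A_*=\kt(b)$.
\end{theorem}

The orbit $(\xi_i)$ will have the signs of the tangency observed in \cite{SDM},
namely $+^\infty-*-+^\infty$ for $b>0$ and $-^\infty+*-+^\infty$ for $b<0$.
Accordingly we set
\[
   e_1=-1\,,\qquad e_i=1\ \ (i\ge2)\,,\qquad e_{-i}=\sigma e_i\ \ (i\ge1)\,.
\]
As is usual at a fold, the weights come from a null vector of the adjoint
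linearization. We first construct these objects, together with the bounds
on which the rest of the paper depends.

\begin{lemma}\label{tangency}
There are a number $A_*>0$, an orbit $(\xi_i)$ at $A=A_*$, and weights $w_i>0$
such that $\psi_0=1$, $\psi_i=-w_i$ $(i\ne0)$ solves
\begin{equation}\label{adjoint}
    p\psi_{i-1}+q\psi_{i+1}=2\xi_i\psi_i\,,\qquad i\in\Z\,.
\end{equation}
With $M_*=M(A_*)$ and $\alpha=5/13$, they have the following properties.
\begin{enumerate}
\item[(i)] $\xi_i=e_ia_i$ with $0<a_i\le M_*$ for $i\ne0$. Also $a_{\pm1}>0.9$
and $pa_1+ra_{-1}\le A_*$.
\item[(ii)] $2-0.9pr\le M_*\le2$ and $M_*-A_*\le1.58pr$.
\item[(iii)] $\frac14\le w_1/p\le\alpha$, $\ \frac14\le w_{-1}/r\le\alpha$,
$\ \sum_{|i|\ge2}w_i\le0.1$, and $\rho\le0.471$.
\item[(iv)] $|\xi_0|\le0.371pr$ and $|\xi_0|+\sum_{|i|\ge2}w_ia_i\le\rho/2$.
\end{enumerate}
\end{lemma}

\pf{Proof:}
The substitution $x_i\to\sigma x_{-i}$, $\psi_i\to\psi_{-i}$ interchanges $p$
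and $r$ in (\ref{orbit}) and (\ref{adjoint}). We therefore write formulas only
for $i\ge1$. Those for $-i$ follow by exchanging $p$ and $r$ and replacing
$\xi_0$ by $\sigma\xi_0$.

Treat $M$ as an unknown, and put $A=M^2-M$, $a_i=M-d_i$ and
$w_i=p^i/(\ell_1\cdots\ell_i)$. For $i\ge1$, equation (\ref{orbit}) reads
$d_i(2M-d_i)=\Theta_i$, where
\begin{gather*}
  \Theta_1=pd_2+r(M-\sigma\xi_0)\,,\qquad \Theta_2=pd_3+r(M+\sigma a_1)\,,\\
  \Theta_i=pd_{i+1}+r(M-\sigma a_{i-1})\quad(i\ge3)\,.
\end{gather*}
For $i=0$ it reads $M(2-M)=\Delta\equiv pd_1+rd_{-1}-\xi_0^2$. Hence
(\ref{orbit}) and (\ref{adjoint}) hold at any fixed point of the map
\begin{gather*}
   d_i'=M-\sqrt{M^2-\Theta_i}\,,\qquad M'=1+\sqrt{1-\Delta}\,,\qquad
   \xi_0'=-\frac{pr}2\Big(\frac1{\ell_{-1}}+\frac\sigma{\ell_1}\Big)\,,\\
   \ell_1'=2a_1+\frac{\sigma pr}{\ell_2}\,,\qquad
   \ell_i'=2a_i-\frac{\sigma pr}{\ell_{i+1}}\quad(i\ge2)\,.
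\end{gather*}
We claim that this map preserves the product of the following intervals and
their counterparts for negative indices.
\[
\begin{array}{c|c|c}
   & \sigma=1 & \sigma=-1\\ \hline
 M & [2-0.9pr,\ 2] & [2-0.75pr,\ 2]\\
 \xi_0 & [-0.4pr,\ 0] & [-0.1pr,\ 0.1pr]\\
 d_1 & [0.5r,\ 0.79r] & [0.4r,\ 0.66r]\\
 d_2 & [0,\ r+r^2/3] & [0,\ 0.55r]\\
 d_i,\ i\ge3 & [0,\ 0.4r^2] & [0,\ 2r]\\
 \ell_1 & [4-3.2r+1.6r^2,\ 4] & [4-3.2r+1.85r^2,\ 4]\\
 \ell_2 & [4-4.14r+1.46r^2,\ 4] & [4-2.6r+1.5r^2,\ 5]\\
 \ell_i,\ i\ge3 & [3,\ 4] & [p(4-1.5r),\ 5]
\end{array}
\]
Let $\hat d_i$ be the upper end of the interval for $d_i$. Then $\hat d_i<M$
and $\Theta_i\ge0$. The lower bound for $d_1'$ follows from
$d_1'\ge\Theta_1/2M$. The upper bounds for the $d'_i$ follow if
$\hat d_i(2M-\hat d_i)-\Theta_i\ge0$.

For $\sigma=1$ and $i=1$, $i=2$, $i\ge3$ respectively, this difference is at
least
\begin{align*}
 r\,[\,0.58M-0.6241r-p-\tfrac{11}{15}pr\,]&\ge r\,[\,0.16-0.88r+1.25r^2\,]\,,\\
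 r^2[\,\tfrac23M-(1+\tfrac r3)^2-0.4p+0.5\,]&\ge r^2[\,0.43-0.87r+0.48r^2\,]\,,\\
 r^2[\,0.8M-0.16r^2-0.4p-1-\tfrac r3\,]&\ge r^2[\,0.2-0.66r+0.56r^2\,]\,,
\end{align*}
and the three quadratics have negative discriminants. Next,
\begin{align*}
 \ell_1'&\ge2(M-0.79r)+pr/4\ge4-3.13r+1.55r^2\,,\\
 \ell_2'&\ge2(M-r-r^2/3)-pr/3\ge4-\tfrac{62}{15}r+\tfrac{22}{15}r^2\,,\\
 \ell_i'&\ge2(M-0.4r^2)-\tfrac1{12}\ge3.19-\tfrac1{12}\qquad(i\ge3)\,.
\end{align*}
We have $\ell_1'\le4-r+pr/1.32\le4$, and clearly $\ell_i'\le4$ for $i\ge2$.
The lower end for $\ell_1$ equals $2.4+1.6p^2$, and one of $p,r$ is at least
$\frac12$. Hence $0\le-\xi_0'\le\frac{pr}2(\frac1{2.4}+\frac1{2.8})\le0.4pr$.
Finally, $0\le\Delta\le1.58pr\le0.9pr(2-0.9pr)$, which gives the bounds for $M'$.

For $\sigma=-1$ the three differences are at least
\begin{align*}
 r\,[\,0.32M-0.4356r-0.55p-0.1pr\,]&\ge r\,[\,0.09-0.34pr\,]>0\,,\\
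 r\,[\,1.1M-0.9625r-2p\,]&\ge0.2r>0\,,\\
 2r\,[\,M-1-r\,]&\ge2pr\,[\,1-0.75r\,]>0\,.
\end{align*}
For $i\ge2$ the bounds for $\ell_i'$ follow from
$2(M-\hat d_i)\le\ell_i'\le4+r/2.5$. Since $\ell_2\ge2.87$,
\[
   4\ge\ell_1'\ge2(M-0.66r)-pr/2.87\ge4-3.17r+1.85r^2\,.
\]
Here $\ell_{\pm1}\ge2.6$, so
$|\xi_0'|\le\frac{pr}2(\frac1{2.6}-\frac14)\le0.1pr$. Finally,
$0\le\Delta\le1.32pr\le0.75pr(2-0.75pr)$. This proves the claim.

The map is continuous in the product topology, so the Schauder--Tychonoff
theorem gives a fixed point. It defines $M_*$ and $A_*=M_*-\Delta$. Properties
(i) and (ii) follow from the table and from $A_*=pa_1+ra_{-1}+\xi_0^2$.

At the fixed point $\ell_1\ge2.6$ holds for $\sigma=1$ as well. Indeed
$\ell_1\ge2a_1$ and $A_*\ge2-2.48pr$, so that
\[
  a_1^2=A_*+pa_2+r\xi_0\ge2+p\,(2-4.38r+r^2/6)\ge2-2.22p+4.04p^2>1.69\,.
\]
This gives the bounds on $w_{\pm1}$. For either sign of $\sigma$ we also have
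$\ell_1\ge2.4+1.6p^2$, which is at least $2.8$ if $p\ge\frac12$. Therefore
$w_1+w_{-1}$ and $|\xi_0|/pr$ are both at most
$\frac12(\frac1{2.6}+\frac1{2.8})<0.371$.

To bound the remaining weights, let $\varrho=\sup_{i\ge3}p/\ell_i$. The table
gives $1-\varrho\ge(2+r)/3$ for $\sigma=1$, and $1-\varrho\ge0.75-0.15r$ for
$\sigma=-1$. In the two cases $3\ell_2(1-\varrho)-(3.4+4.6p)$ is at least
\[
    r\,(0.32-1.22r+1.46r^2)\qquad\mbox{and}\qquad 1-3.05r+3.87r^2\,,
\]
and both are positive. Thus
\[
   \sum_{i\ge2}w_i\le\frac{p^2}{\ell_1\ell_2(1-\varrho)}
   \le\frac{3p^2}{(2.4+1.6p^2)(3.4+4.6p)}\le\frac p{10}\,.
\]
For the last step, note that $(2.4+1.6p^2)(3.4+4.6p)-30p$ is convex on $[0,1]$,
and that at $p=0.71$ its value exceeds $0.07$ and its slope lies in
$(-0.11,0)$. Adding the corresponding bound $r/10$ for negative indices
completes (iii).

Lastly, (\ref{adjoint}) gives $2a_iw_i\le pw_{i-1}+rw_{i+1}$ for $i\ge2$, so
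$2\sum_{i\ge2}w_ia_i\le pw_1+\sum_{i\ge2}w_i$. Adding its counterpart and
$2|\xi_0|\le rw_1+pw_{-1}$ gives (iv).
\epf

\pf{Proof of Theorem \ref{exist}:}
For a bounded sequence $\bx$ put $\zeta_i=x_{j+i}-\xi_i$. Then
\[
   F_{j+i}(\bx)=(A-A_*)+(p\zeta_{i+1}+q\zeta_{i-1}-2\xi_i\zeta_i)-\zeta_i^2\,.
\]
Multiply by $\psi_i$ and sum. The linear terms cancel by (\ref{adjoint}), and
we obtain the identity
\begin{equation}\label{key}
   F_j(\bx)-\sum_{i\ne0}w_iF_{j+i}(\bx)=R_j(\bx)^2-(x_j-\xi_0)^2\,.
\end{equation}
Since $\rho<1$, the left side vanishes for all $j$ only if every $F_j$ does. The
bounded orbits are therefore exactly the fixed points of the operators $\bT$.
By the triangle inequality,
\begin{equation}\label{Rlip}
   |R_j(\bx)-R_j(\bx')|\le\Big(\sum_{i\ne0}w_i(x_{j+i}-x'_{j+i})^2\Big)^{1/2}
   \le\sqrt\rho\,\|\bx-\bx'\|_\infty\,,
\end{equation}
so $\bT$ is a contraction. Its fixed point depends continuously on $A$, and is
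periodic if $\bs$ is. As $A\to\infty$ we have $R_j\ge\sqrt\mu\to\infty$ and
$|\bar x_j^2-A|\le M$, so $\bar\bx/\sqrt A\to\bs$.

If $R_j>0$, then $s_j$ is recovered as the sign of $\bar x_j-\xi_0$. This is
always so when $A>A_*$. It is also so for every periodic sequence, because
$\xi_1<0<\xi_i$ for all $i\ge2$.

In particular, at $A=A_*$ the $n^{th}$ iterate has $2^n$ real fixed points. The
entropy is then $\log2$, so $(1+|b|)^2A_*\ge\kt$, and the orbit $(\xi_i)$ is
nonwandering. If the inequality were strict, this orbit would lie in a
hyperbolic set, and the operator $v_i\mapsto pv_{i+1}+qv_{i-1}-2\xi_iv_i$ would
map $l^\infty$ onto itself. That is impossible, since the nonzero summable
sequence $(\psi_i)$ annihilates its range.
\epf

From now on $A\ge A_*$. Since $M$ increases with $A$ and $M-A=M(2-M)$
decreases, Lemma \ref{tangency} gives
\begin{equation}\label{bounds}
\begin{gathered}
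   M\ge2-0.9pr\ge1.775\,,\qquad M-A\le1.58pr\le0.395\,,\\
   A\ge1.38\,,\qquad|\xi_0|\le0.093\,.
\end{gathered}
\end{equation}

\section{Convergence of the Pseudo-Gradient Flow}

Given a code $\bs$, the Biham--Wenzel method in the form of \cite{SM} consists
of integrating
\begin{equation}\label{BW}
   \frac{dz_j}{d\tau}=s_j\left(\epsilon(z_{j+1}+bz_{j-1})-z_j^2+1\right)
\end{equation}
from $\bz(0)=\bs$. If $\bs$ has period $n$, this is a system of $n$ equations.
We treat all codes at once by working in $l^\infty$. In terms of the time
$t=\gamma\tau$ and the variables $y_j=s_jx_j$, (\ref{BW}) becomes
\begin{equation}\label{flow}
   \dot y_j=F_j(\bx)=c_j-y_j^2\,,\qquad
   c_j\equiv A-p\,e_1x_{j+1}-r\,e_{-1}x_{j-1}\,.
\end{equation}
Every bounded orbit of the map is an equilibrium of (\ref{flow}). We first show
that the one with code $\bs$ is a sink. Put $g_j=s_j\bar x_j(\bs)$, so that the
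linearization at $\bar\bx(\bs)$ is
\[
   (L_\bs\bv)_j=-2g_jv_j+ps_{j+1}v_{j+1}+qs_{j-1}v_{j-1}\,.
\]

\begin{theorem}\label{sink}
Let $k>\kt(b)$ and $\kappa=\frac1{30}\min(1,\sqrt{A-A_*})$. There are
$\kappa'>\kappa$ and $C$ such that
$\|e^{tL_\bs}\|_\infty\le Ce^{-\kappa't}$ for all $t\ge0$ and all $\bs\in\Sy$.
If $k=\kt(b)$ and $\bs$ is periodic, then $\bar\bx(\bs)$ is a hyperbolic sink
of the periodic system.
\end{theorem}

The idea is to look at a site where a perturbation is largest. Such a site is
weakly damped, so its coordinate is small. This forces its neighbors, on
average, to be large and hence strongly damped. The identity (\ref{key}) then
shows that the perturbation cannot be sustained. The following lemma measures
the effect of the neighbors. It is stated so that it also covers perturbations
of finite size.

\begin{lemma}\label{neighbor}
Let $\theta_{\pm1}\in[0,1]$, $f_i=\max(0,(3\theta_i-1)/2)$, and
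$f=pf_1+rf_{-1}$. Then $0\le f\le1$ and
\begin{equation}\label{moments}
   p\theta_1+r\theta_{-1}\le\frac{1+2f}3\,,\qquad
   p\theta_1^2+r\theta_{-1}^2\le\frac{1+8f}9\,.
\end{equation}
Suppose also that $h,\delta\ge0$, that $h/3+\delta\le0.275$, and that the
numbers $Y_{\pm1}\le M$ satisfy $2\theta_i(Y_i-\theta_ih-\delta)\le1$. Then
\begin{equation}\label{resource}
    A-pY_1-rY_{-1}\ge(1.275-h-\delta)f-0.395\,.
\end{equation}
\end{lemma}

\pf{Proof:}
If $\theta_i\ge\frac13$, then $\theta_i=\frac13(1-f_i)+f_i$. By convexity,
$\theta_i^2\le(1+8f_i)/9$ and
\[
   Y_i\le(1-f_i)(\tfrac32+\tfrac h3+\delta)+f_i(\tfrac12+h+\delta)
   \le M-(1.275-h-\delta)f_i\,,
\]
where we used $M\ge1.775$. If $\theta_i<\frac13$, then $f_i=0$ and the resulting
bounds on $\theta_i$, $\theta_i^2$ and $Y_i$ are trivial. Average with the
weights $p,r$ and use (\ref{bounds}).
\epf

\pf{Proof of Theorem \ref{sink}:}
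Let $A>A_*$, and let $L$ be the direct sum of the $L_\bs$, acting on the bounded
functions on $\Sy\times\Z$. It is a bounded operator, so it suffices to show
that its spectrum lies in $\mathrm{Re}\,\lambda<-\kappa$. Suppose that a
rightmost point $\lambda$ of the spectrum has $\mathrm{Re}\,\lambda\ge-\kappa$.
As a boundary point it is an approximate eigenvalue. Shift approximate
eigenvectors so that they are nearly maximal at $j=0$, and pass to a
coordinatewise limit. Because fixed points of $\bT$ are unique, $\bar\bx(\bs)$
is continuous in $\bs$ for the product topology. We therefore obtain $\bs$ and
$\bv$ with
\[
    L_\bs\bv=\lambda\bv\,,\qquad \theta_j\equiv|v_j|\le1=\theta_0\,.
\]

The eigenvalue equation gives $(2g_j-\kappa)\theta_j\le1$. Since
$g_j=s_j\xi_0+R_j\ge-0.093$, it follows that $2\theta_j(|g_j|-0.025)\le1$ for all
$j$. In particular $|g_0|\le0.525$. Apply Lemma \ref{neighbor} with $h=0$,
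$\delta=0.025$ and $Y_i=|g_i|$. This gives $g_0^2=c_0\ge1.25f-0.395$, so
$f\le0.54$. By (\ref{moments}) and Lemma \ref{tangency}(iii),
\[
    \sum_{i\neq0} w_i\theta_i\le0.367\,,\qquad
    \Big(\sum_{i\ne0} w_i\theta_i^2\Big)^{1/2}\le0.573\,.
\]
Now differentiate (\ref{key}), with $j=0$, at $\bar\bx$ in the direction
$(s_iv_i)$:
\[
   (\lambda+2R_0)v_0=\lambda\sum_{i\ne0}w_iv_i
        +2\sum_{i\ne0}w_i(\bar x_i-\xi_i)s_iv_i\,.
\]
The last sum has modulus at most $0.573R_0$, by the Cauchy--Schwarz inequality.
Since $R_0\ge\sqrt\mu\ge20\kappa$, we have $|\lambda|\le|\lambda+2R_0|$ and
$2R_0\le\frac{40}{39}|\lambda+2R_0|$. Hence
$1\le0.367+\frac{40}{39}\,0.573<0.96$, a contradiction.

If $A=A_*$ and $\bs$ is periodic, then $R_0>0$, and the same argument applies to
a periodic eigenvector with $\kappa=0$.
\epf

Knowing that the orbit is a sink does not tell us that the method finds it.
Near the tangency there is a second equilibrium close by, with one symbol
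changed, while the AI state is far away. Our main theorem shows that the AI
state nevertheless stays in the correct basin.

\begin{theorem}\label{basin}
Let $b\ne0$ and $k\ge\kt(b)$. For every $\bs\in\Sy$, the solution of (\ref{BW})
with $\bz(0)=\bs$ exists for all $\tau\ge0$ and converges in $l^\infty$ to the
orbit $\gamma\bar\bx(\bs)$. The same is true whenever
$\frac34\le s_jz_j(0)\le1$ for all $j$. The convergence is uniform in $\bs$ and
in these initial conditions. If $k>\kt(b)$, then
\begin{equation}\label{rate}
   \|\bz(\tau)-\gamma\bar\bx(\bs)\|_\infty\le C(k,b)\,e^{-\kappa\gamma\tau}\,,
\end{equation}
with $\kappa$ as in Theorem \ref{sink}.
\end{theorem}

There are two steps in the proof. We first find a trapping region that contains
the initial conditions, and then show that the only solution remaining in it
for all time is the equilibrium. Define
\[
   u_j=y_j-s_j\xi_0\,,\quad \eta_{ji}=\max(s_{j+i}\xi_i,\,-0.4)\,,\quad
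   V_j=u_j-\sum_{i\ne0}w_i(y_{j+i}-\eta_{ji})\,.
\]
The function $V_j$ is affine in $\bx$, and along the flow (\ref{key}) says that
\begin{equation}\label{Vdot}
    \dot V_j=R_j^2-u_j^2\,.
\end{equation}
The trapping region is the convex set
\[
    \cP_\bs=\{\bx:\ -0.4\le y_j\le M\ \mbox{ and }\ V_j\ge0\ \mbox{ for all }j\}\,.
\]
When $y_{j+i}\ge-0.4$ we have $|y_{j+i}-\eta_{ji}|\le|x_{j+i}-\xi_i|$. Thus the
Cauchy--Schwarz inequality gives
\begin{equation}\label{cone}
    |u_j-V_j|\le\sqrt\rho\,R_j\qquad\mbox{on }\cP_\bs\,.
\end{equation}
We say that the neighbor $i=\pm1$ of the site $j$ is \emph{matched} if
$s_{j+i}=e_i$. The term $e_ix_{j+i}$ in $c_j$ equals $y_{j+i}$ for a matched
neighbor, and $-y_{j+i}$ for an unmatched one.

\begin{lemma}\label{trap}
The set $\cP_\bs$ contains the initial conditions of Theorem \ref{basin}, and is
forward invariant under (\ref{flow}).
\end{lemma}

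\pf{Proof:}
Initially $\frac34\sqrt A\le y_j\le\sqrt A<M$. Since $\sqrt A>1.17$,
\[
   V_j\ge\tfrac34\sqrt A-0.093-0.471(\sqrt A+0.4)>0\,.
\]

The vector field is bounded and Lipschitz near the closed set $\cP_\bs$. It is
therefore enough to show that every sufficiently short Euler step, of length
$\Delta t$, maps $\cP_\bs$ into itself. The constraint $y_j\le M$ is preserved
because $\dot y_j\le M^2-y_j^2\le2M(M-y_j)$. By (\ref{cone}),
\[
   u_j^2\le(V_j+\sqrt\rho\,R_j)^2\le\frac{V_j^2}{1-\rho}+R_j^2\,.
\]
Hence $\dot V_j\ge-2V_j^2$, and since $V_j$ is affine and bounded, the
constraint $V_j\ge0$ is preserved as well.

For the last constraint it suffices to prove that $\dot y_j>0$ whenever
$y_j\le-0.395$. Take $j=0$ and suppose not, so that $c_0\le y_0^2\le0.16$. For
$i=\pm1$ we have
\[
    y_i-\eta_{0i}\ge e_ix_i-a_i=(M-a_i)-(M-e_ix_i)\,.
\]
Indeed, this is an equality for a matched neighbor. For an unmatched one the
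left side is nonnegative and the right side is negative. Both terms in
parentheses are nonnegative, so Lemma \ref{tangency}(i),(iii) gives
\begin{align*}
   \sum_{i=\pm1}w_i(y_i-\eta_{0i})&\ge\tfrac14(M-A)-\alpha(M-A+c_0)\\
   &\ge-0.395(\alpha-\tfrac14)-0.16\alpha>-0.115\,.
\end{align*}
For $|i|\ge2$ we use $y_i-\eta_{0i}\ge-0.4-a_i$. By Lemma \ref{tangency}(iv),
\[
    V_0\le-0.395+0.115+0.04+\rho/2<0\,,
\]
contrary to $\bx\in\cP_\bs$.
\epf

In the second step we compare the ranges over which neighboring coordinates
oscillate. This is in the spirit of the small-gain arguments used for monotone
systems \cite{AS}, although (\ref{flow}) is in general not monotone.
Compactness and limit sets refer to the product topology, in which $\cP_\bs$ is
compact and $c_j$, $R_j$, $V_j$ are continuous. A solution is \emph{entire} if
it is defined for all $t\in\R$.

\begin{lemma}\label{osc}
Let $\cK\subset\cP_\bs$ be a nonempty compact union of entire solutions. Suppose
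that whenever $y_j$ takes both signs on $\cK$, there is a point of $\cK$ at which
$c_j\le0$. Then $\cK=\{\bar\bx(\bs)\}$.
\end{lemma}

\pf{Proof:}
Let $g_j-h_j$ and $g_j+h_j$ be the minimum and maximum of $y_j$ on $\cK$, and
put $h=\sup_jh_j$. We derive four inequalities. They are written for $j=0$, but
hold at every site.

At a point where $y_0$ is extremal, $\dot y_0=0$ and so $c_0=y_0^2$. Comparing
the two extremes gives
\begin{equation}\label{I1}
    2|g_0|h_0\le ph_1+rh_{-1}\,.
\end{equation}
Let $Y_i=e_is_ig_i+h_i$ be the maximum of $e_ix_i$ on $\cK$, for $i=\pm1$. If
$|g_0|\ge h_0$, then $c_0=(|g_0|-h_0)^2$ at one of the extremes. Otherwise
$c_0\le0$ somewhere, by hypothesis. Thus
\begin{equation}\label{I2}
    A-pY_1-rY_{-1}\le\nu\equiv\big(\max(0,|g_0|-h_0)\big)^2\,.
\end{equation}

Put $m=\sum_{i\ne0}w_iy_i$, so that $V_0$ differs from $y_0-m$ by a constant.
Where $V_0$ is extremal, (\ref{Vdot}) gives $u_0^2=R_0^2$. Since
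$u_0\ge-\sqrt\rho\,R_0$ by (\ref{cone}), we have $u_0=R_0$ there. In particular
$y_0\ge-|\xi_0|$ at the minimum of $y_0-m$, and consequently
\begin{equation}\label{I3}
    g_0-h_0\ge-|\xi_0|-2\sum_{i\ne0}w_ih_i\,.
\end{equation}

At both of its extremes $V_0$ equals $R_0-m$ plus the same constant. By
(\ref{Rlip}), half of the oscillation of $V_0$ is therefore at most
$(\sum w_ih_i^2)^{1/2}+\sum w_ih_i$. On the other hand, at both extremes of
$y_0$ we have
\[
     y_0+\alpha y_0^2=V_0+(m+\alpha c_0)+\mbox{const}\,,
\]
and the left side changes between them by $2h_0(1+2\alpha g_0)$. The coefficient
of $y_1$ in $m+\alpha c_0$ has modulus $\alpha p-w_1$ if this neighbor is
matched, and $\alpha p+w_1$ if it is not. The same holds for $y_{-1}$, with $r$
and $w_{-1}$. Let $\chi\in\{0,p,r,1\}$ be the total weight of the unmatched
neighbors, counting $p$ for $i=1$ and $r$ for $i=-1$. Adding the contributions,
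we find
\begin{equation}\label{I4}
   h_0(1+2\alpha g_0)\le\Big(\sum_{i\ne0}w_ih_i^2\Big)^{1/2}
   +2\sum_{|i|\ge2}w_ih_i+\alpha(ph_1+rh_{-1})+2\alpha\chi h\,.
\end{equation}

Suppose that $h>0$. Choose $j_n$ with $h_{j_n}\to h$, such that $g_{j_n+i}$,
$h_{j_n+i}$ and $s_{j_n+i}$ converge for each $i$. The bounds
$-0.4\le g_j\pm h_j\le M$ and the inequalities (\ref{I1})--(\ref{I4}) pass to the
limit, and nothing else will be used. We may thus assume that $h_0=h$. Write
$g=g_0$ and $\theta_i=h_i/h$, and define $f$ as in Lemma \ref{neighbor}.

By (\ref{I1}) and (\ref{moments}), $|g|\le(1+2f)/6\le\frac12$. By (\ref{I3}) and
$2\rho<1$, we have $g\ge-|\xi_0|$. Also $g\ge h-0.4$. Applying (\ref{I1}) at the
two neighbors gives $2\theta_i(Y_i-\theta_ih)\le1$, so (\ref{resource}) and
(\ref{I2}) yield
\begin{equation}\label{upper}
    f\le\frac{0.395+\nu}{1.275-h}\qquad\mbox{if }h\le0.825\,.
\end{equation}
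Next divide (\ref{I4}) by $h$, and use $\sqrt a\le a+\frac14$, (\ref{moments})
and Lemma \ref{tangency}(iii). The result is
$1+2\alpha(g-\chi)\le0.55+\alpha(4+14f)/9$, which implies
\begin{equation}\label{lower}
    f\ge0.466+\tfrac97(g-\chi)\,.
\end{equation}
We show that (\ref{upper}) and (\ref{lower}) are incompatible.

\emph{Case 1: $\chi=0$ and $g\le h$.} Here $\nu\le\xi_0^2<0.009$, so for
$h\le0.825$ we have $f\le\Phi(h)\equiv0.404/(1.275-h)$. The function $\Phi$ is
convex and increasing, with
\[
   \Phi(0)<0.317\,,\qquad\Phi(0.4)<0.462\,,\qquad\Phi(0.82)<0.888\,.
\]
If $h\ge0.4$, then (\ref{lower}) gives $f\ge0.466+\frac97(h-0.4)$. This bound
exceeds $\Phi$ on $[0.4,0.82]$, and exceeds $1$ for $h\ge0.82$. If $h\le0.4$,
then $f<0.462$, so that $\sum w_i\theta_i\le0.35$. Now (\ref{I3}) gives
$g\ge0.3h-0.093$, and (\ref{lower}) gives $f\ge0.346+0.385h$. This exceeds $\Phi$
on $[0,0.4]$. Case 1 is therefore impossible.

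\emph{Case 2: $\chi>0$ or $g>h$.} We claim that
\begin{equation}\label{claim}
    g>h\qquad\mbox{and}\qquad g-\chi\ge h-0.025\,.
\end{equation}
This is clear if $\chi=0$. An unmatched neighbor has $Y_i\le0.4$, so (\ref{I2})
gives $\nu\ge\chi(M-0.4)-(M-A)$. As $\nu\le\frac14$, this rules out $\chi=1$. If
$\chi$ is $p$ or $r$, then $pr=\chi(1-\chi)$, and (\ref{bounds}) gives
\[
    \nu\ge\chi(1.6-0.9pr)-1.6pr=\chi^2(0.7+0.9\chi)\,.
\]
Hence $|g|-h\ge\chi\min(1,\,0.7+0.9\chi)\ge\max(0.7\chi,\,\chi-0.025)$. Since
$g\ge-|\xi_0|\ge-0.371\chi$, the number $g$ must be positive, and (\ref{claim})
follows.

Now (\ref{lower}) gives $f\ge0.433+\frac97h$. Since $h<g\le\frac12$,
(\ref{upper}) gives
\[
    f\le\frac{0.395+(0.5-h)^2}{1.275-h}\le0.51\,,
\]
because the middle expression is convex in $h$ and is less than $0.51$ at $h=0$
and at $h=\frac12$. It follows that $h\le0.06$ and $g\le(1+2f)/6\le0.337$. Using
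(\ref{upper}) once more, $f\le(0.395+0.337^2)/1.215<0.42$, a contradiction.

Thus $h=0$, and $\cK$ is a single equilibrium. As shown above, it satisfies
$u_j=R_j$ for every $j$. It is therefore the fixed point of $\bT$.
\epf

\pf{Proof of Theorem \ref{basin}:}
By Lemma \ref{trap} the solution exists for all positive time and stays in
$\cP_\bs$. Solutions in these sets have uniformly bounded derivatives. By the
Arzel\`a--Ascoli theorem, any sequence of them has a subsequence that converges
to a solution, coordinatewise and uniformly on bounded time intervals.

Consider an entire solution in $\cP_\bs$. Its forward limit set is a compact
union of entire solutions. If $y_j$ takes both signs on this set, then the
solution crosses $y_j=0$ downward at arbitrarily late times, and at each such
crossing $c_j=\dot y_j\le0$. So the limit set satisfies the hypothesis of Lemma
\ref{osc}. The same is true of the backward limit set. Hence the solution tends
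to $\bar\bx(\bs)$ as $t\to\pm\infty$.

Now let $\cK$ be the closure of the solution, and suppose that $y_j$ takes both
signs on it. If $\bar x_j\ne0$, the solution must cross $y_j=0$ downward, since
$y_j$ has the same limit at both ends. If $\bar x_j=0$, then $c_j=0$ at
$\bar\bx(\bs)$. Lemma \ref{osc} applies again, and shows that the equilibrium is
the only entire solution in $\cP_\bs$.

If the convergence were not uniform, there would be codes $\bs^n$, solutions
$\bx^n$ in $\cP_{\bs^n}$, sites $j_n$ and times $t_n\to\infty$ such that
$|x^n_{j_n}(t_n)-\bar x_{j_n}(\bs^n)|$ is bounded away from zero. After a shift
we may take $j_n=0$. Along a subsequence $\bs^n\to\bs$,
$\bar\bx(\bs^n)\to\bar\bx(\bs)$, and $\bx^n(t_n+\cdot)$ tends to an entire
solution in $\cP_\bs$ other than $\bar\bx(\bs)$. We have just seen that there is
no such solution.

Finally, let $k>\kt$. The deviation $v_j=y_j-s_j\bar x_j$ obeys
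$\dot v_j=(L_\bs\bv)_j-v_j^2$. By Theorem \ref{sink} and variation of constants,
there is a ball, whose radius does not depend on $\bs$, in which $\bv$ decays
like $e^{-\kappa t}$ with a uniform constant. By uniform convergence, all of our
solutions are in this ball after a fixed time. This gives (\ref{rate}).
\epf

For $k\ge\kt$, Theorems \ref{exist} and \ref{basin} show that the $2^n$ codes of
period $n$ lead to $2^n$ different fixed points of the $n^{th}$ iterate. For
$k<\kt$ the entropy is less than $\log2$, so for some $n$ there are fewer than
$2^n$ such points. We have therefore established

\begin{theorem}\label{sharp}
Let $b\ne0$ and $k>0$. The Biham--Wenzel method, started from the AI states,
produces $2^n$ distinct fixed points of the $n^{th}$ iterate of the \hen\ map for
every $n$ if and only if $k\ge\kt(b)$.
\end{theorem}

\section{Conclusions}

For the \hen\ map, the pseudo-gradient flow finds the orbit with any prescribed
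code for as long as the full set of periodic orbits exists. The two ranges
obtained in \cite{SM}, one for stability and a smaller one for convergence from
the AI state, can both be replaced by the horseshoe locus $k>\kt(b)$. At its
boundary the method still converges, and every periodic orbit is still a sink.
By Lemma \ref{tangency}(ii) and the equation $M_*(2-M_*)=\Delta>0$, we have
$A_*<2$, so the range includes the explicit region $k\ge2(1+|b|)^2$.

Inside the locus, (\ref{rate}) shows that the integration time needed for a
given accuracy does not grow with the period. Our lower bound on the rate of
convergence vanishes like $\sqrt{k-\kt}$ at the boundary. The constant in front
of the exponential comes from a compactness argument, and we have not estimated
it.

Theorem \ref{sharp} concerns all codes together. It leaves open which of the
orbits that survive past the first tangency are found by the method, for
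instance at the parameters studied in \cite{DMS,GKM}. The identity (\ref{key})
remains valid there, with $\mu<0$, and it may be a useful starting point for
codes that avoid long central blocks of the tangency sequence.

\begin{thebibliography}{99}

\bibitem{AA}
S.~Aubry and G.~Abramovici.
Chaotic trajectories in the standard map, the concept of anti-integrability.
{\em Physica D}, 43:199--219, 1990.

\bibitem{MM}
R.S. MacKay and J.D. Meiss.
Cantori for symplectic maps near the anti-integrable limit.
{\em Nonlinearity}, 5:149--160, 1992.

\bibitem{BW1}
O.~Biham and W.~Wenzel.
Characterization of unstable periodic orbits in chaotic attractors and repellers.
{\em Phys. Rev. Lett.}, 63:819--822, 1989.

\bibitem{BW2}
O.~Biham and W.~Wenzel.
Unstable periodic orbits and symbolic dynamics of the complex H\'enon map.
{\em Phys. Rev. A}, 42:4639--4646, 1990.

\bibitem{DMS}
M.J. Davis, R.S. MacKay, and A.~Sannami.
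Markov shifts in the H\'enon family.
{\em Physica D}, 52:171--178, 1991.

\bibitem{GT}
Z.~Galias and W.~Tucker.
Is the H\'enon attractor chaotic?
{\em Chaos}, 25:033102, 2015.

\bibitem{GKM}
P.~Grassberger, H.~Kantz, and U.~Moenig.
On the symbolic dynamics of the H\'enon map.
{\em J. Phys. A}, 22:5217--5230, 1989.

\bibitem{SM}
D.~Sterling and J.D. Meiss.
Computing periodic orbits using the anti-integrable limit.
{\em Phys. Lett. A}, 241:46--52, 1998. arXiv:chao-dyn/9802014.

\bibitem{DN}
R.L. Devaney and Z.~Nitecki.
Shift automorphisms in the H\'enon mapping.
{\em Commun. Math. Phys.}, 67:137--146, 1979.

\bibitem{Mum}
P.~Mummert.
Holomorphic shadowing for H\'enon maps.
{\em Nonlinearity}, 21:2887--2898, 2008.

\bibitem{IS}
Y.~Ishii and J.~Smillie.
Homotopy shadowing.
{\em Amer. J. Math.}, 132:987--1029, 2010.

\bibitem{SDM}
D.~Sterling, H.R. Dullin, and J.D. Meiss.
Homoclinic bifurcations for the H\'enon map.
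{\em Physica D}, 134:153--184, 1999. arXiv:chao-dyn/9904019.

\bibitem{BS2}
E.~Bedford and J.~Smillie.
Real polynomial diffeomorphisms with maximal entropy: II. Small Jacobian.
{\em Ergodic Theory Dynam. Systems}, 26:1259--1283, 2006.

\bibitem{AI}
Z.~Arai and Y.~Ishii.
On parameter loci of the H\'enon family.
{\em Commun. Math. Phys.}, 361:343--414, 2018. arXiv:1501.01368.

\bibitem{BLS}
E.~Bedford, M.~Lyubich, and J.~Smillie.
Polynomial diffeomorphisms of ${\mathbb C}^2$. IV: The measure of maximal
entropy and laminar currents.
{\em Invent. Math.}, 112:77--125, 1993.

\bibitem{BS1}
E.~Bedford and J.~Smillie.
Real polynomial diffeomorphisms with maximal entropy: Tangencies.
{\em Ann. of Math.}, 160:1--26, 2004. arXiv:math/0103038.

\bibitem{AS}
D.~Angeli and E.D. Sontag.
Monotone control systems.
{\em IEEE Trans. Automat. Control}, 48:1684--1698, 2003.

\end{thebibliography}

\end{document}
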